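# The Meyer–Yoeurp decomposition in UMD spaces as a limit of martingale transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yaroslavtsev proved that the Meyer–Yoeurp and Yoeurp decompositions hold for $X$-valued $L^p$-martingales exactly when $X$ is a UMD space. We give an elementary proof with the optimal constant. An algebraic identity and Fatou's lemma show that each part of a martingale is a limit of discrete martingale transforms with multipliers in $[0,1]$. No Bellman function or Itô formula is needed. We also give a short proof of the application to weak differential subordination, with the square of the UMD constant as the bound.

## 1. Results and previous work

Let $X\ne\{0\}$ be a real Banach space, let $1<p<\infty$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega;X)$. Consider the inequality

$$\Big\|\sum_{k=0}^n v_kd_k\Big\|_p\le C\,\Big\|\sum_{k=0}^n d_k\Big\|_p \tag{1}$$

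for all finite $X$-valued martingale difference sequences in $L^p$. Let $\beta=\beta_{p,X}$ be the best constant for deterministic $v_k\in\{-1,1\}$, and let $\kappa$ be the best constant for deterministic $v_k\in\{0,1\}$. The space $X$ is *UMD* if $\beta<\infty$. By the triangle inequality,

$$\beta/2\le\kappa\le(\beta+1)/2\le\beta .$$

Continuous-time filtrations satisfy the usual conditions, and martingales are càdlàg. The initial value counts as a jump: $\Delta M_0=M_0$, and $[m]_0=m_0^2$ for a real martingale $m$. We call $m$ *purely discontinuous* if $[m]_t=\sum_{0\le s\le t}(\Delta m_s)^2$. An $X$-valued martingale $M$ is purely discontinuous if $\langle M,x^*\rangle$ is so for every $x^*\in X^*$.

Let $\mathcal M$ be the Banach space of martingales $M_t=\mathbb E[M_\infty|\mathcal F_t]$ with $M_\infty\in L^p(\mathcal F_\infty;X)$, normed by $\|M_\infty\|_p$. It has the following subspaces:

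- $\mathcal M^c$: the continuous martingales starting at $0$;
- $\mathcal M^d$: the purely discontinuous martingales;
- $\mathcal M^q$: the members of $\mathcal M^d$ that start at $0$ and are quasi-left continuous, meaning that they a.s. do not jump at any given predictable time;
- $\mathcal M^a$: the members of $\mathcal M^d$ with accessible jumps, meaning that they a.s. do not jump at any given totally inaccessible time.

**Theorem 1.**

(a) *Let $X$ be UMD. On every filtered probability space, each $M\in\mathcal M$ has unique decompositions $M=M^c+M^d$ and $M^d=M^q+M^a$ with $M^i\in\mathcal M^i$. They satisfy*

$$\|M^i_t\|_p\le\kappa\|M_t\|_p\le\beta\|M_t\|_p,\qquad i\in\{c,d,q,a\},\quad 0\le t\le\infty. \tag{2}$$

(b) *There is a filtered probability space on which the following holds for all $X$ and $p$. If $\mathcal M=\mathcal M^c+\mathcal M^d$, or if $\mathcal M^d=\mathcal M^q+\mathcal M^a$, then $X$ is UMD, and both projections of that decomposition have norm exactly $\kappa$.*

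A martingale $N$ is *weakly differentially subordinate* to $M$ if, for each $x^*\in X^*$, the process $[\langle M,x^*\rangle]-[\langle N,x^*\rangle]$ is a.s. nonnegative and nondecreasing.

**Theorem 2.** *If $X$ is UMD and $N$ is weakly differentially subordinate to $M$, then $\|N_t\|_p\le\beta^2\|M_t\|_p$ for all $t$. Conversely, if such an estimate holds with a constant $C$, even just for continuous martingales starting at $0$, then $\beta\le C$.*

### Previous work

The scalar decompositions are due to Meyer [M] and Yoeurp [Yo]. Theorem 1, with upper bound $\beta$ and lower bound $(\beta-1)/2$, is the main theorem of Yaroslavtsev [Y1]. His proof applies Itô's formula to Burkholder's zigzag-concave function. It uses almost-everywhere first and second derivatives of that function, a perturbation to absolutely continuous laws, a time change and a Brownian representation. The Yoeurp part also uses the subordination theorem of [Y2].

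A closing remark in [Y1] identifies $\kappa$ as the optimal constant, using a modified Burkholder function from [Y3]. The scalar constant $\kappa$ was studied by Choi [C]. The decomposition is extended to local martingales in [Y4], which builds on [Y1].

The other route to (2) that I know of is through the Burkholder–Davis–Gundy inequalities in UMD spaces [Y5]. It uses the Maurey–Pisier comparison of Gaussian and Rademacher sums and a theory of Gaussian characteristics of bilinear forms. It does not give the constant $\beta$.

Theorem 2 is proved in [Y1] with constant $\beta^2(\beta+1)$. Osękowski and Yaroslavtsev [OY] improved this to $\beta+\hbar\le\beta+\beta^2$, where $\hbar$ is the norm of the Hilbert transform on $L^p(\mathbb R;X)$. They also showed that the constant is at least $\hbar$. The examples of Lorist and van Neerven [LN] therefore show that the exponent $2$ cannot be lowered.

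### What is new

The main contribution is the proof of Theorem 1(a) in Section 3. It uses only the definition of UMD and textbook scalar facts, treats both decompositions together, and gives the optimal constant directly. I have not found its key identity (3) in the literature.

The final density step is as in [Y1]. So is the idea of proving necessity by embedding discrete martingales. Our embedding is exact, so it needs neither error estimates nor a reduction to Paley–Walsh martingales.

The proof of Theorem 2 adapts the discretization idea of [Y5], keeping random signs in place of Gaussian variables. It is not needed for Theorem 1.

## 2. Standard facts

**Predictable multipliers** (cf. [B]). Inequality (1) holds with $C=\kappa$ for all predictable $v_k\in[0,1]$, where $v_0$ may be measurable at time $0$.

Here is the argument. Multiplying all $d_k$ by one independent random sign makes $d_0$ conditionally centred, so it can be treated like the other differences. The formula $v_k=\int_0^1 1_{\{v_k>u\}}\,du$ reduces the claim to $v_k\in\{0,1\}$. Then $v_kd_k$ and $(1-v_k)d_k$ are two successive martingale differences, with the intermediate $\sigma$-algebra generated by the past and $v_kd_k$. Apply the deterministic multipliers $1,0,1,0,\dots$.

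**Scalar martingales.** We use the following facts; see [K, Chapters 25–26] and [JS, Chapter I].

- **(S1)** A real martingale has at most one decomposition of each of the two kinds in Theorem 1(a). A square-integrable one has both, with square-integrable parts [K, Theorem 26.14 and Corollary 26.16]. The jump times of a martingale with accessible jumps are covered by countably many predictable times.
- **(S2)** The sums $m_0^2+\sum_k(m_{t_k}-m_{t_{k-1}})^2$ over partitions of $[0,T]$ converge in probability to $[m]_T$ as the mesh tends to $0$. If $m$ is square-integrable, then $\mathbb E m_T^2=\mathbb E[m]_T$.
- **(S3)** A real martingale $m$ is purely discontinuous if and only if its product with every bounded continuous martingale starting at $0$ is a martingale.

These have two consequences for every Banach space $X$.

First, the decompositions are unique, even without assuming that the parts are in $L^p$. To see this, apply (S1) to countably many functionals that separate the points of a separable subspace containing the paths.

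Second, each $\mathcal M^i$ is closed in $\mathcal M$. Indeed, the condition in (S3) passes to $L^p$-limits. So do the conditions on jumps, because Doob's inequality gives a subsequence whose paths converge uniformly a.s.

## 3. Proof of Theorem 1(a)

The idea is to keep those increments of $M$ in which the desired part dominates. This selection is adapted but not predictable. The first lemma shows that, after recentring, it is a predictable transform in a finer filtration. The recentred sum is a discrete form of Meyer's optional stochastic integral [M].

**Lemma 3.** *Let $f=\sum_{k=0}^nd_k$ be a sum of martingale differences in $L^p(\Omega;X)$ for a filtration $(\mathcal G_k)$, and let $A_k\in\mathcal G_k$. Put $\mathbb E_k=\mathbb E[\,\cdot\,|\mathcal G_k]$, $\mathbb E_{-1}=0$, and*

$$g=\sum_{k=0}^n\big(1_{A_k}d_k-\mathbb E_{k-1}[1_{A_k}d_k]\big).$$

*Then $\|g\|_p\le\kappa\|f\|_p$ and $\|f-g\|_p\le\kappa\|f\|_p$.*

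*Proof.* Fix $k\ge1$ and write $d=d_k$, $A=A_k$ and $\pi=\mathbb E_{k-1}1_A$. Insert $\mathcal H=\mathcal G_{k-1}\vee\sigma(A)$ between $\mathcal G_{k-1}$ and $\mathcal G_k$. This splits $d$ into the successive martingale differences $d'=\mathbb E[d|\mathcal H]$ and $d''=d-d'$. We claim that

$$1_Ad-\mathbb E_{k-1}[1_Ad]=(1-\pi)\,d'+1_A\,d''. \tag{3}$$

Write $d'=1_Au+1_{A^c}w$, where $u$ and $w$ are $\mathcal G_{k-1}$-measurable. Then

$$\mathbb E_{k-1}[1_Ad]=\pi u,\qquad \pi u+(1-\pi)w=\mathbb E_{k-1}d=0.$$

So $1_Ad'-\pi u$ equals $(1-\pi)u$ on $A$ and $-\pi u=(1-\pi)w$ on $A^c$. In both cases it equals $(1-\pi)d'$. Adding $1_Ad''$ gives (3).

The multiplier $1-\pi$ is $\mathcal G_{k-1}$-measurable, and $1_A$ is $\mathcal H$-measurable. Thus, in the refined filtration, $g$ is a transform of $f$ by predictable multipliers in $[0,1]$. The same is then true of $f-g$. ∎

**Lemma 4.** *Let $Y,Z$ be square-integrable martingales with values in a finite-dimensional subspace of $X$. Suppose that $Z$ is purely discontinuous and that a.s. $Y$ and $Z$ have no common jump time. Then $M=Y+Z$ satisfies*

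$$\max\big(\|Y_T\|_p,\|Z_T\|_p\big)\le\kappa\|M_T\|_p,\qquad 0\le T<\infty.$$

*Proof.* We may assume $M_T\in L^p$. Fix a Euclidean norm $|\cdot|$ on the subspace. For $t_k=kT/n$, put $y_0=Y_0$ and $y_k=Y_{t_k}-Y_{t_{k-1}}$, and define $z_k$ likewise. Let $g_n$ be the sum in Lemma 3 for

$$\mathcal G_k=\mathcal F_{t_k},\qquad d_k=y_k+z_k,\qquad A_k=\{|z_k|>|y_k|\}.$$

We show that $g_n\to Z_T$ in $L^2$.

The error $e_k=1_{A_k}d_k-z_k$ equals $y_k$ on $A_k$ and $-z_k$ off $A_k$. Hence

$$|e_k|^2=\min(|y_k|^2,|z_k|^2)=|z_k|^2-\big(|z_k|^2-|y_k|^2\big)^+ .$$

Since $g_n-Z_T=\sum_k(e_k-\mathbb E_{k-1}e_k)$, orthogonality gives

$$\mathbb E|g_n-Z_T|^2\le\mathbb E\sum_k|e_k|^2=\mathbb E|Z_T|^2-\mathbb E\sum_k\big(|z_k|^2-|y_k|^2\big)^+. \tag{4}$$

Fix a path. Any finitely many times $s\in(0,T]$ lie in distinct intervals $(t_{k-1},t_k]$ for large $n$. The increments over these intervals converge to the jumps at those times. All terms being nonnegative, it follows that

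$$\liminf_{n\to\infty}\sum_k\big(|z_k|^2-|y_k|^2\big)^+\ge\sum_{0\le s\le T}\big(|\Delta Z_s|^2-|\Delta Y_s|^2\big)^+=\sum_{0\le s\le T}|\Delta Z_s|^2 .$$

The equality holds because there are no common jumps. As $Z$ is purely discontinuous, the last sum has expectation $\mathbb E|Z_T|^2$ by (S2). By Fatou's lemma, the right side of (4) tends to $0$.

Along a subsequence, $g_n\to Z_T$ and $M_T-g_n\to Y_T$ a.s. Lemma 3 and Fatou's lemma give both estimates. ∎

*Proof of Theorem 1(a).* First let $M_\infty$ be a simple function. Then $M$ is bounded and takes values in a finite-dimensional subspace. Applying (S1) to its coordinates gives square-integrable parts $M^c,M^q,M^a$ and $M^d=M^q+M^a$. By uniqueness, they depend linearly on $M$.

The part $M^c$ has no jumps. The jumps of $M^a$ occur at countably many predictable times, at which $M^q$ does not jump. So Lemma 4 applies to $Z=M^i$ and $Y=M-M^i$ for each $i\in\{d,q,a\}$. This proves (2) for all four parts when $t<\infty$. Fatou's lemma gives the case $t=\infty$.

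Martingales with simple terminal value are dense in $\mathcal M$, and each $\mathcal M^i$ is closed. Hence the maps $M\mapsto M^i$ extend to bounded operators $\mathcal M\to\mathcal M^i$. The two decompositions and (2) pass to the limit. ∎

## 4. Proof of Theorem 1(b)

**The filtration.** For $k\ge1$, take standard Brownian motions $W^k$ and uniform variables $U_k$ on $(0,1)$, all independent. Put $\gamma_k=W^k_1$. Label the positive integers periodically by $c,q,a$. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the processes

$$W^k_{(t-k)^+\wedge1}\quad(\text{label }c),\qquad \gamma_k1_{\{t\ge k+U_k\}}\quad(\text{label }q),\qquad \gamma_k1_{\{t\ge k+1\}}\quad(\text{label }a).$$

Thus $\gamma_k$ is revealed during $(k,k+1]$, in a way that depends on the label of $k$.

Let $D=\varphi(\gamma_1,\dots,\gamma_k)$, where $\varphi$ is a Borel function with finitely many values in $X$ and Gaussian mean zero in its last variable. The martingale $\mathbb E[D|\mathcal F_t]$ equals $0$ for $t\le k$ and $D$ for $t\ge k+1$. It belongs to $\mathcal M^i$, where $i$ is the label of $k$:

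- For label $c$, it is a Brownian martingale on $[k,k+1]$, given $\gamma_1,\dots,\gamma_{k-1}$. Hence it is continuous.
- For label $q$, it is $D1_{\{t\ge k+U_k\}}$. The time $k+U_k$ is totally inaccessible, because its compensator $-\log\big(1-((t-k)^+\wedge U_k)\big)$ is continuous.
- For label $a$, it is $D1_{\{t\ge k+1\}}$, which jumps only at a deterministic time.

**The embedding.** To compute $\beta$ and $\kappa$, it suffices to use finitely valued difference sequences $d_1,\dots,d_n$ with $\mathbb Ed_1=0$. Indeed, we can multiply by an independent sign and then approximate by conditioning on an increasing sequence of finite sub-$\sigma$-algebras of the filtration.

Given such a sequence, choose $k_1<\dots<k_n$ with any prescribed labels. We construct $(D_j)$ with the same joint law as $(d_j)$, recursively. Given the values of $D_1,\dots,D_{j-1}$, cut $\mathbb R$ into intervals whose Gaussian measures are the corresponding conditional probabilities of the values of $d_j$. Let $D_j$ be the value whose interval contains $\gamma_{k_j}$. Each $D_j$ has the form considered above.

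**Conclusion.** Suppose that one of the two decompositions holds. Its summands are closed and intersect trivially, so its projections are bounded by the closed graph theorem.

Let $i,i'$ be the labels $c,a$ for the first decomposition, or $q,a$ for the second, in either order. Given $v_j\in\{0,1\}$, use label $i$ when $v_j=1$ and label $i'$ when $v_j=0$. The projection onto the summand containing $\mathcal M^i$ then maps $\sum_jD_j$ to $\sum_jv_jD_j$. So its norm is at least $\kappa$.

Thus $\kappa<\infty$, and $X$ is UMD. By part (a), both projections have norm exactly $\kappa$. ∎

## 5. Proof of Theorem 2

For the converse assertion, use Section 4 with all labels equal to $c$. Take $M_\infty=\sum_jD_j$ and $N_\infty=\sum_jv_jD_j$ with $v_j=\pm1$. The summands move on disjoint time intervals, so $[\langle N,x^*\rangle]=[\langle M,x^*\rangle]$ for every $x^*$. Hence $\beta\le C$.

For the estimate, fix $T<\infty$ with $M_T\in L^p$. The case $t=\infty$ then follows, since $L^p$-bounded martingales converge in UMD spaces, which are reflexive.

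**Reduction to finite dimensions.** We may assume that $X$ is separable, with a norming sequence $(x_j^*)$ of unit functionals. The quotient maps $X\to X/\bigcap_{j\le m}\ker x_j^*$ preserve subordination, and the quotient norms increase to the norm of $X$. Passing to a quotient does not increase the UMD constant [HNVW, Proposition 4.2.17]. So we may assume $\dim X<\infty$. Then $N_T\in L^p$ by the scalar Burkholder–Davis–Gundy inequality.

**Random signs.** For $L\in\{M,N\}$, let $l_0=L_0,l_1,\dots,l_n$ be the increments of $L$ as in Lemma 4. Put $S_nL=\sum_k\varepsilon_kl_k$, where the $\varepsilon_k$ are independent random signs, independent of $M$ and $N$. The definition of $\beta$ gives

$$\|N_T\|_p\le\beta\|S_nN\|_p,\qquad \|S_nM\|_p\le\beta\|M_T\|_p. \tag{5}$$

Consider the random nonnegative quadratic form

$$Q_L(x^*)=[\langle L,x^*\rangle]_T-\sum_{s\le T}\langle\Delta L_s,x^*\rangle^2,$$

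and put

$$\widetilde L=G_L+\sum_{s\le T}\varepsilon_s\Delta L_s .$$

Here, given $\omega$, the vector $G_L$ is centred Gaussian with covariance $Q_L$. The $\varepsilon_s$ are independent signs attached to the countably many jumps, and they are independent of $G_L$. The series converges because the jumps are square-summable.

**Passage to the limit.** By (S2) and polarization in a basis, there is a subsequence along which a.s. $\sum_k\langle l_k,x^*\rangle^2\to[\langle L,x^*\rangle]_T$, for all $x^*$ and both choices of $L$. Fix such a path and $x^*$. Write $u_k=\langle l_k,x^*\rangle$ and $j_s=\langle\Delta L_s,x^*\rangle$.

For $0<\delta<1/2$, let $J$ be the finite set $\{s\le T:|j_s|>\delta\}$. The increments $u_k$ corresponding to times $s\in J$ converge to $j_s$. Since the path is càdlàg, all other increments satisfy $|u_k|\le2\delta$ for large $n$. The sum of their squares tends to $V_\delta=Q_L(x^*)+\sum_{s\notin J}j_s^2$.

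For $|u|\le2\delta$ we have $\log\cos u=-(1+O(\delta^2))u^2/2$. Therefore

$$\prod_k\cos u_k=e^{-(1+O(\delta^2))V_\delta/2}\prod_{s\in J}\cos j_s+o(1).$$

Letting $n\to\infty$ and then $\delta\to0$ gives

$$\prod_k\cos u_k\longrightarrow e^{-Q_L(x^*)/2}\prod_{s\le T}\cos j_s .$$

These are the conditional characteristic functions of $S_nL$ and $\widetilde L$. So $S_nL\to\widetilde L$ in law.

The linear maps $L_T\mapsto S_nL$ are uniformly bounded on $L^p$ and on $L^{2p}$, by the UMD inequality. Splitting $L_T$ into a bounded part and a part small in $L^p$ shows that the variables $\|S_nL\|^p$ are uniformly integrable. Thus (5) yields

$$\|N_T\|_p\le\beta\|\widetilde N\|_p,\qquad\|\widetilde M\|_p\le\beta\|M_T\|_p. \tag{6}$$

**Comparison.** The jumps and the continuous part of $[\langle M,x^*\rangle]-[\langle N,x^*\rangle]$ are nonnegative. Using a countable dense set of functionals, we get a.s., for all $x^*$ and $s\le T$,

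$$Q_N(x^*)\le Q_M(x^*),\qquad|\langle\Delta N_s,x^*\rangle|\le|\langle\Delta M_s,x^*\rangle| .$$

Fix such an $\omega$. The second inequality forces $\Delta N_s=v_s\Delta M_s$ with $|v_s|\le1$. The conditional $p$-th moment of $G_N+\sum_s\varepsilon_sv_s\Delta M_s$ is convex and even in each $v_s$. So it does not decrease when every $v_s$ is replaced by $1$, first for finite sums and then in the limit.

By the first inequality, $G_M$ has the law of $G_N$ plus an independent centred Gaussian vector. By Jensen's inequality, replacing $G_N$ by $G_M$ does not decrease the moment either.

Hence $\|\widetilde N\|_p\le\|\widetilde M\|_p$, and (6) completes the proof. ∎

## 6. A remark on the lower bounds in [Y1]

Let $b<\beta$, and let $i,i'$ be two distinct labels. Running Section 4 with signs $v_j$ gives $M=M^i+M^{i'}$ with $\|M^i_\infty-M^{i'}_\infty\|_p>b\|M_\infty\|_p$. Both parts then have norm at least $\frac{b-1}2\|M_\infty\|_p$, which recovers the examples of [Y1].

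Together with (2), this also shows that the best constant $C$ in

$$\|M^c_\infty\|_p+\|M^q_\infty\|_p+\|M^a_\infty\|_p\le C\|M_\infty\|_p$$

lies in $[\beta,3\kappa]$.

The arXiv version of [Y1] also states that $C\ge3(\beta-1)/2$. We do not reproduce this side claim, because it fails for $X=\mathbb R$ and $p=1.01$, where $\beta=100$ by [B].

To see this, put $\zeta=e^{2\pi\mathrm i/3}$ and $G=M^c+\zeta M^q+\zeta^2M^a$. Then $[G]=[M]$. Wang's differential subordination inequality for Hilbert-space-valued martingales [W] gives $\|G_\infty\|_p\le100\|M_\infty\|_p$. The three parts of $M$ are $(M+2\operatorname{Re}(\zeta^{-j}G))/3$ for $j=0,1,2$. The three real parts sum to zero, so their absolute values sum to at most $2|G|$. Thus $|M^c|+|M^q|+|M^a|\le|M|+\frac43|G|$, and Hölder's inequality gives

$$C\le3^{1/101}\big(1+\tfrac{400}3\big)<136<148.5=\tfrac32(\beta-1).$$
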